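\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\wdeg}{\operatorname{wdeg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf On the Linearizability of the\\ \medskip
Stability Group for a\\ \medskip Non-Spherical Hypersurface}
\end{center}
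\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We find all non-degenerate signatures of the Levi form for which every
non-spherical real-analytic hypersurface has a linearizable stability group:
the signature $(n-m,m)$, $n\ge 2m$, has this property if and only if $m\le 2$
or $n\le 6$.
\end{quotation}

\section{Introduction}

Consider a germ at the origin of a real-analytic hypersurface
$M\subset\CC^{n+1}$ with non-degenerate Levi form of signature $(n-m,m)$, where
$n\ge 2m$. Chern and Moser \cite{CM} constructed {\it normal coordinates}
$z=(z_1,\dots,z_n)$, $w=u+iv$, in which the equation of $M$ is
\begin{equation}\label{nf}
v=\langle z,z\rangle+\sum_{k,l\ge2}F_{kl}(z,\bar z,u).
\end{equation}
Here $\langle z,z\rangle=\sum h_{\alpha\beta}z_\alpha\bar z_\beta$ is the Levi
form, $F_{kl}$ has bidegree $(k,l)$ in $(z,\bar z)$, and $F_{22}$, $F_{23}$,
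$F_{33}$ satisfy certain trace conditions. The germ is {\it spherical} if it is
equivalent to the hyperquadric $v=\langle z,z\rangle$.

The {\it stability group} $\Aut_0(M)$ consists of the germs of biholomorphisms
that fix the origin and preserve $M$. It is {\it linearizable} if there is one
system of holomorphic coordinates in which all its elements are of the form
\begin{equation}\label{lin}
z\mapsto\lambda Uz,\qquad w\mapsto\sigma\lambda^2w,
\end{equation}
with $\lambda>0$, $\sigma=\pm1$ and
$\langle Uz,Uz\rangle=\sigma\langle z,z\rangle$.

The stability group of the hyperquadric is not linearizable, since it has
non-trivial elements tangent to the identity. For non-spherical $M$, on the
other hand, Beloshapka \cite{B} and Loboda \cite{L1} showed that an automorphism
is determined by its differential at the origin. This raised the
{\it linearization problem}, studied by Vitushkin's school (see \cite{V}): is
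$\Aut_0(M)$ linearizable when $M$ is non-spherical? Kruzhilin and Loboda
\cite{KL} answered it positively for $m=0$, following Loboda's result on
individual automorphisms \cite{L2}, and Ezhov did so for $m=1$ (see \cite{E1},
\cite{E2}). Later Ezhov gave a counterexample in $\CC^{12}$ (see \cite{E3},
\cite{E4}). Linearization is also the first step in the classification of
hypersurfaces with large stability groups by Ezhov and Isaev \cite{EI}, who
deduce it from the size of the group. To our knowledge, the problem has not been
settled positively for any signature with $m\ge2$, and no counterexample has
been known in dimension less than 12.

In this paper we solve the problem for every signature.

\begin{theorem}\label{main}\sl Let $n\ge 2m$.
\smallskip

\noindent (i) If $m\le2$ or $n\le6$, then $\Aut_0(M)$ is linearizable for every
non-spherical real-analytic hypersurface $M\subset\CC^{n+1}$ with Levi form of
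signature $(n-m,m)$.
\smallskip

\noindent (ii) If $m\ge3$ and $n\ge7$, there is a non-spherical real-analytic
hypersurface $M\subset\CC^{n+1}$ with Levi form of signature $(n-m,m)$ for which
$\Aut_0(M)$ is not linearizable. In fact, $\Aut_0(M)$ contains two commuting
one-parameter groups that are not both linear in any holomorphic coordinates.
\end{theorem}

\begin{corollary}\sl The least $N$ for which $\CC^N$ contains a non-spherical
Levi non-degenerate real-analytic hypersurface with non-linearizable stability
group is $N=8$. In $\CC^8$ this occurs only for signature $(4,3)$.
\end{corollary}

Both parts rest on a question about entire functions. Let $W$ be a complex
vector space of dimension $n$. By a {\it unipotent algebra} on $W$ we mean a
real or complex Lie algebra $\fu$ of nilpotent linear operators, which we regard
as holomorphic vector fields. A {\it quasi-invariant} of $\fu$ is an entire
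function $f\not\equiv0$ such that
$$
Yf=c_Yf\qquad\hbox{for all }Y\in\fu,
$$
where the {\it multipliers} $c_Y$ are linear forms. For $\ell\in W^*$ the
function $e^{-\ell}f$ is a quasi-invariant with multipliers $c_Y-Y\ell$, and we
call it a {\it renormalization} of $f$. We say that $f$ is {\it trivial} if
$c_Y=Y\ell$ for some $\ell$ and all $Y$, and that $\fu$ is {\it tame} if all its
quasi-invariants are trivial. We will see that the curvature of a non-spherical
hypersurface produces a quasi-invariant whose triviality implies
linearizability. Part (i) then follows from

\begin{theorem}\label{tame}\sl If $m\le2$ or $n\le6$, every unipotent subalgebra
of $\fu(n-m,m)$ is tame.
\end{theorem}

For part (ii) we construct a non-trivial quasi-invariant of exponential type and
build the hypersurface from it. We remark that the homogeneous components of
$e^{-z_0}f$ are polynomial invariants of the fields
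$Y+c_Y\partial/\partial z_0$, of unbounded degree in the extra variable $z_0$
and with proportional leading coefficients. Sequences of this kind are familiar
from Roberts' counterexample to Hilbert's fourteenth problem \cite{Rb}. The pair
formed by a Jordan block and its square, which is decisive below, was considered
in connection with that problem by Tevelev \cite{T} for a block of size six.

Section \ref{red} reduces part (i) to Theorem \ref{tame}. Section \ref{crit}
contains criteria for tameness, from which Theorem \ref{tame} is derived in
Sections \ref{two} and \ref{three}. Part (ii) is proved in Section \ref{ex}.

\section{Reduction to Quasi-Invariants}\label{red}

For $n=1$ we have $m=0$, and part (i) of Theorem \ref{main} is contained in
\cite{KL}. For larger $n$ we use the following statement.

\begin{proposition}\label{reduction}\sl Let $n\ge2$, and suppose that all
unipotent subalgebras of $\fu(n-m,m)$ are tame. Then $\Aut_0(M)$ is linearizable
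for every non-spherical $M$ of signature $(n-m,m)$.
\end{proposition}

\pf Write $M$ in the form (\ref{nf}). Let $T$ be the tangent space to
$\CC^{n+1}$ at 0, and let $T^c=\{dw=0\}$. Denote by $S\subset GL(T)$ the real
Zariski closure of the group of differentials $d\varphi(0)$,
$\varphi\in\Aut_0(M)$, and by $N$ its unipotent radical. The group $S$ preserves
$T^c$ and, up to a factor, the Levi form. Hence $N$ fixes $dw$ and the Levi
form. We write points of $T^*$ as $\xi=z_0\,dw+\xi'$, where $\xi'$ is a
combination of the $dz_j$, and regard $\xi'$ as a point of $W:=T^*/\CC\,dw$. The
Lie algebra of $N$ acts on $T^*$ by vector fields
\begin{equation}\label{fields}
Y+c_Y\frac{\partial}{\partial z_0},\qquad c_Y\in W^*,
\end{equation}
where the fields $Y$ on $W$ form a unipotent subalgebra of $\fu(n-m,m)$. We will
find a quasi-invariant with multipliers $c_Y$.

Let $\mathcal M$ be the complexification of $M$, obtained by treating
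$\bar z,\bar w$ as independent variables. Let $E$ and $E'$ be the tangent
bundles of its foliations $(\bar z,\bar w)=\hbox{const}$ and
$(z,w)=\hbox{const}$, and put $L=T\mathcal M/(E\oplus E')$. The Chern--Moser
curvature tensor extends to a holomorphic section $R$ of
$S^2E^*\otimes S^2E'^*\otimes L$ that is invariant under $\Aut_0(M)$. As $n\ge2$
and $M$ is non-spherical, $R\not\equiv0$ (see \cite{CM}).

The normal bundle of the leaf $\Lambda=\{z=0,\ w=0\}\subset\mathcal M$ is
trivial with fibre $T$. By (\ref{nf}), at the point of $\Lambda$ with coordinate
$\bar z$ the fibre of $E$ is the kernel of
$\xi=dw-2i\sum h_{\alpha\beta}\bar z_\beta\,dz_\alpha$, and the fibre of $L$ is
$T/\ker\xi$. This identifies $\Lambda$ equivariantly with a neighborhood of
$[dw]$ in the projective space $\mathbb P(T^*)$. Let $l$ be the order of
vanishing of $R$ along $\Lambda$. The leading term of $R$ is then a non-zero
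invariant section $R_l$ of $S^lT^*\otimes S^2E^*\otimes S^2E'^*\otimes L$ over
$\Lambda$. For $t,\alpha,\beta\in T$ and $y\in T^*$ set
$$
G(\xi;t,\alpha,\beta,y)=\xi\bigl(R_l([\xi])(t^l;x,x;\dot y,\dot y)\bigr),
$$
where $x=\xi(\alpha)\beta-\xi(\beta)\alpha\in\ker\xi$, and $\dot y$ is the
velocity of the curve $[\xi+sy]$ at $s=0$. We view $G$ as a function of $\xi$
with values in a finite-dimensional $S$-module $\mathcal P$ of polynomials in
$t,\alpha,\beta,y$. It is non-zero and homogeneous of degree $1+2-2=1$. It is
equivariant under the maps $d\varphi(0)$, hence under $S$, because equivariance
of each Taylor coefficient is an algebraic condition.

The function $G$ is not linear in $\xi$. Indeed, if
$\xi_0(\alpha)=\xi_0(\beta)=0$ for some $\xi_0$ close to $dw$, then
$G(\,\cdot\,;t,\alpha,\beta,y)$ vanishes to second order at $\xi_0$. This holds
for all $(\alpha,\beta)$ close to a linearly independent pair in $T^c$, so a
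linear $G$ would vanish identically. Thus in the convergent expansion
$$
G=\sum_{k\ge0}z_0^{1-k}G_k(\xi'),\qquad \deg G_k=k,
$$
the values of the $G_k$ with $k\ge2$ generate a non-zero $N$-submodule of
$\mathcal P$. Choose a non-zero $N$-invariant linear functional on this
submodule, and let $g_k$, $k\ge2$, be its composition with $G_k$. Not all $g_k$
vanish. Equivariance under (\ref{fields}) gives $Yg_2=0$ and
$Yg_k=(k-2)c_Yg_{k-1}$ for $k\ge3$. Therefore $f=\sum_{k\ge2}g_k/(k-2)!$ is a
quasi-invariant with multipliers $c_Y$.

By assumption $c_Y=Y\ell$ for some $\ell\in W^*$. The linear function
$z_0-\ell$ on $T^*$ is then an $N$-fixed vector in $T\setminus T^c$. The
reductive group $S/N$ acts completely reducibly on the space of $N$-fixed
vectors, so $S$ preserves a complex line transversal to $T^c$. By \cite{CM} we
can choose normal coordinates in which this line is $\{dz=0\}$. Every
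$\varphi\in\Aut_0(M)$ is then fractional linear (see \cite{CM} and Section 1 of
\cite{EI}):
$$
z\mapsto\frac{\lambda Uz}{1-rw},\qquad
w\mapsto\frac{\sigma\lambda^2w}{1-rw},\qquad r\in\RR.
$$

The rest of the argument is known (cf.\ \cite{L2}, \cite{EI}). Suppose that
$\sigma\lambda^2=1$, and take $F_{kl}\not\equiv0$ with $k+l$ minimal. The
function $u^{k+l-2}F_{kl}$ is invariant under $(z,u)\mapsto(Uz,u/(1-ru))$. Its
coefficients therefore span a finite-dimensional space of series in $u$ without
constant term that is stable under $u\mapsto u/(1-ru)$. For $r\ne0$ this
substitution minus the identity raises the order of such a series by exactly
one, so $r=0$. Thus $\Aut_0(M)$ acts on $1/w$ by a group of real affine maps
containing no non-trivial translation. Such a group is commutative and has a
fixed point $-q\in\RR$. In the coordinates $(z,w)/(1+qw)$ all elements of
$\Aut_0(M)$ have the form (\ref{lin}). \qed

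\section{Criteria for Tameness}\label{crit}

Throughout this section $\fu$ is a unipotent algebra on a space $W$ of dimension
$n$, and $f$ is a quasi-invariant with multipliers $c_Y$. Note that $f$ is also
a quasi-invariant of the complex span of $\fu$, and that
$c_{[X,Y]}=Xc_Y-Yc_X$. The {\it rank} of $\fu$ is the complex dimension of the
span of its vector fields at a generic point.

\begin{lemma}\label{elem}\sl
(a) Every invariant subspace $W'$ carries a quasi-invariant with multipliers
$c_Y|_{W'}$.
\smallskip

\noindent (b) $c_Y\in Y(W^*)$ for each $Y$.
\smallskip

\noindent (c) An algebra of rank at most 1 is tame. An algebra of rank 2 is tame
if its two-dimensional commutative subalgebras of rank 2 are tame.
\smallskip

\noindent (d) If there are linear coordinates $x,y_1,\dots,y_{n-2},b$ such that
$Yx=0$, $Yy_j\in\CC x$ and $Yb\in\operatorname{span}(x,y)$ for all $Y\in\fu$,
then $\fu$ is tame.
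\end{lemma}

\pf By Engel's theorem it suffices to prove (a) when $W'=\{x=0\}$ for an
invariant linear form $x$. We then divide $f$ by the highest possible power of
$x$ and restrict. Applying (a) to $\CC Y$ and $W'=\ker Y$, we see that $c_Y$
vanishes on $\ker Y$, which is (b). For (c), observe that a function annihilated
by a subalgebra of full rank is annihilated by $\fu$. In rank 1 any non-zero
element spans such a subalgebra. In rank 2 we take a non-zero central element
and one more element.

For (d) we may assume that $\fu$ is complex. Write $Yy=xv_Y$ with
$v_Y\in\CC^{n-2}$. On $\{x=0\}$ the rank is at most 1, so by (a) and (c) we can
renormalize $f$ to get $c_Y=\chi(Y)x$. If $\chi(Y)$ is a linear function of
$v_Y$, then $f$ is trivial. Otherwise some $Y$ has $v_Y=0$ and $\chi(Y)\ne0$. By
(b) this $Y$ is a non-zero multiple of $x\,\partial/\partial b$, so a
renormalization of $f$ depends on $x,y$ only. Its multipliers depend linearly on
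$v_Y$, and they are multiples of $x$ by (b) applied in the $(x,y)$-space. Hence
$f$ is trivial again. \qed

The next lemma exploits the fact that the zero divisor of $f$ is invariant.

\begin{lemma}\label{div}\sl Let $x\ne0$ be an invariant linear form, and suppose
that the algebra $\mathcal O$ of invariant polynomials on the hyperplane
$\{x=1\}$ is freely generated by $\pi_1,\dots,\pi_d$. For
$G\in\CC[P_1,\dots,P_d]$ let $\wdeg G$ be the weighted degree in which $P_i$ has
weight $\deg\pi_i$. If there is $\tau<2$ such that
\begin{equation}\label{slope}
\wdeg G\le\tau\deg(G\circ\pi)\qquad\hbox{for all }G,
\end{equation}
then $\fu$ is tame.
\end{lemma}

\pf We may take $\tau=A/B\ge1$ with positive integers $A,B$. For variables $P_i$
with any positive integer weights $w_i$, call an entire function
$G=\sum\lambda^kG_k(P)\not\equiv0$ {\it moderate} if the $G_k$ are polynomials
with $\wdeg G_k\le\tau k+\hbox{const}$. For a suitable integer $j$,
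$$
\widehat G(\lambda,t,P)=t^jG(t^A\lambda,\ t^{-Bw_1}P_1,\dots,t^{-Bw_d}P_d)
$$
is then a series of polynomials not all divisible by $t$, and it is entire by
the maximum principle. It is homogeneous for the $\CC^*$-action with weights
$-A,1,Bw_i$ on $\lambda,t,P_i$. Conversely, a non-zero entire function
homogeneous for this action restricts to a moderate function on $\{t=1\}$. We
need two facts.

{\it (I) If two moderate functions have the same divisor, their ratio is
$\exp\sum\lambda^k\psi_k(P)$, where $\psi_k$ are polynomials with
$\wdeg\psi_k\le\tau k$.} Indeed, $\widehat G_1/\widehat G_2$ is entire and has
no zeros. Being non-zero at the origin, it is $\CC^*$-invariant, and so is its
logarithm.

{\it (II) An effective divisor majorized by the divisor of a moderate function
$G$ is the divisor of a moderate function.} Indeed, it determines a sum of
components of the divisor of $\widehat G$. This sum is $\CC^*$-invariant and is
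the divisor of an entire function $\Psi$. If $\mathcal E$ generates the action,
then $\mathcal E\Psi=\phi\Psi$ with $\phi$ entire. Using Taylor series, write
$\phi=\phi_0+\mathcal E\phi_1$ with $\mathcal E\phi_0=0$. Then
$\Psi'=e^{-\phi_1}\Psi$ satisfies $\mathcal E\Psi'=\phi_0\Psi'$. Since
$\exp(2\pi i\mathcal E)$ is the identity, $\phi_0$ is an integer, and $\Psi'$ is
homogeneous.

Let $z$ range over $\{x=1\}$. The group generated by $\fu$ is unipotent, so
there is a polynomial $\delta(P)\ne0$ such that over $\{\delta\ne0\}$ the map
$\pi$ is a trivial bundle whose fibre is an affine space (see \cite{Ro}). For
the same reason every factor of a non-zero element of $\mathcal O$ lies in
$\mathcal O$. We claim that each irreducible analytic hypersurface
$\Gamma\subset\CC\times\CC^d$ pulls back under $\hbox{id}\times\pi$ to a reduced
irreducible hypersurface. If $\delta'$ is an irreducible factor of $\delta$,
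then $\delta'\circ\pi$ is irreducible, which proves the claim for
$\Gamma=\{\delta'=0\}$. Moreover, $\delta'\circ\pi$ divides $G\circ\pi$ only if
$\delta'$ divides $G$, so $\{\delta'\circ\pi=0\}$ has dense image in
$\{\delta'=0\}$. Hence the pullback of any other $\Gamma$ has no component in
$\{\delta\circ\pi=0\}$, and the claim follows from the triviality of the bundle.

The function $f(\zeta)f(-\zeta)$ on $W$ is invariant. By (\ref{slope}),
$$
f(\lambda z)f(-\lambda z)=\sum\lambda^k\Phi_k(\pi(z)),\qquad
\wdeg\Phi_k\le\tau k.
$$
The series $\sum\lambda^k\Phi_k(P)$ converges locally uniformly for
$\delta\ne0$, hence everywhere, and so it is moderate. By the claim and (II),
there is a moderate $g$ such that $g(\lambda,\pi(z))$ and $f(\lambda z)$ have
the same divisor. Both are moderate functions of $(\lambda,z)$, with unit
weights. By (I) their ratio is $\exp\sum\lambda^k\psi_k(z)$ with
$\deg\psi_1\le\tau<2$. Thus $\psi_1$ is the restriction of a linear form $\ell$.
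Applying $Y$ to $f(\lambda z)=g\exp\sum\lambda^k\psi_k$, we obtain
$c_Y=Y\ell$. \qed

\begin{lemma}\label{corank}\sl A unipotent algebra of rank at least $n-3$ is
tame. In particular, all unipotent algebras are tame if $n\le5$, and all those
of rank different from 2 are tame if $n=6$.
\end{lemma}

\pf The second statement follows from the first and Lemma \ref{elem}(c). For the
first we verify the hypotheses of Lemma \ref{div} for any invariant linear form
$x\ne0$. The algebra $\mathcal O$ has transcendence degree at most 2. Choose
affine coordinates $z_j$ on $\{x=1\}$ such that each $Yz_j$ depends only on
$z_1,\dots,z_{j-1}$, and put $\mathcal O_j=\mathcal O\cap\CC[z_1,\dots,z_j]$.
The derivation $\partial/\partial z_j$ preserves $\mathcal O_j$ and has kernel
$\mathcal O_{j-1}$ there. The chain $\mathcal O_j$ increases at most twice. At
the first increase we obtain $\CC[p]$ with $\partial p/\partial z_j=1$, so that
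all polynomials $p-c$ are irreducible. If $\mathcal O$ is $\CC$ or $\CC[p]$,
then (\ref{slope}) holds with $\tau=1$.

Otherwise let $\partial$ be the derivation at the second increase. Choose
$q\in\mathcal O$ such that $\partial q$ is a non-zero element of $\CC[p]$ of
least degree. Then $\mathcal O\subset\CC(p)[q]$. If $\mathcal O\ne\CC[p,q]$,
some $p-c$ divides a non-zero polynomial in $q$, and hence divides some $q-c'$.
The quotient $(q-c')/(p-c)\in\mathcal O$ contradicts the choice of $q$. Thus
$\mathcal O=\CC[p,q]$.

We now argue as Shestakov and Umirbaev do in \cite{SU}. Subtracting a polynomial
in $p$ from $q$, we make $b=\deg q$ as small as possible. If the leading forms
of $p$ and $q$ are algebraically independent, we can take $\tau=1$. If not,
their ideal of relations is generated by a polynomial $\Delta=Q^k-cP^l$, and
$k\ge2$ by the minimality of $b$. Let $\wdeg G=e$, and let $\Delta^j$ be the
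highest power of $\Delta$ dividing the top weighted part of $G(P,Q)$. Then
$2jb\le e$. The top part of $G^{(j)}=\partial^jG/\partial Q^j$ has weight $e-jb$
and is not divisible by $\Delta$, so $\deg G^{(j)}(p,q)=e-jb$. Since
$\partial^j\bigl(G(p,q)\bigr)=(\partial q)^jG^{(j)}(p,q)$, we get
$$
\deg G(p,q)\ge j+e-jb\ge e\,\frac{b+1}{2b}.
$$
Hence (\ref{slope}) holds with $\tau=2b/(b+1)$. \qed

Our last criterion uses a grading. Let $H$ be a diagonalizable linear vector
field with integer eigenvalues. A function $g$ has {\it weight} $k$ if $Hg=kg$,
and a vector field $Y$ has weight $k$ if $[H,Y]=kY$. In general $\wt$ denotes
the lowest weight that occurs, with $\wt0=+\infty$, and a superscript 0 denotes
the component of that weight.

\begin{lemma}\label{key}\sl Suppose that $X\in\fu$ and that $X^0,H,X^-$ is an
$\fsl_2$-triple. Let $\fg$ be the complex Lie algebra generated by $X^-$ and all
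$Y^0$ with $Y\in\fu$, and let $\fr$ be its radical. Then $\fr$ and
$\fr+\CC X^0$ are unipotent. If one of them is tame, $f$ can be renormalized so
that
\begin{equation}\label{deeper}
\wt c_Y>\wt Y\qquad\hbox{for all non-zero }Y\in\fu.
\end{equation}
If in addition $X=X^0$, we can also have $c_X=0$.
\end{lemma}

\pf Each $Y^0$ is a limit of nilpotent operators. Thus $\fg$ is generated by
nilpotent operators, so it is the Lie algebra of a connected algebraic group
without non-trivial characters. The radical of such a group is unipotent, which
gives the first statement.

By Lemma \ref{elem}(b) we may assume that $c_X=0$. The lowest weight part of
each homogeneous component of $f$ is then annihilated by $X^0$, so its weight is
non-negative. Hence $\nu=\wt f$ is finite and $f^0$ is a non-zero entire
function. We have $X^0f^0=0$, and therefore $(X^-)^{\nu+1}f^0=0$. Moreover $f^0$
is annihilated by the lowest weight part $D_Y$ of each operator $Y-c_Y$.

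Let $\tilde\fg\subset\mathfrak{gl}(W)\ltimes W^*$ be generated by $X^-$ and all
$D_Y$, and let $\mathcal F$ be the $\tilde\fg$-module generated by $f^0$. We
show that $\dim\mathcal F<\infty$ by an argument going back to Kac and Fernando
(see \cite{K}, \cite{F}). Each generator $D$ is ad-nilpotent and acts
nilpotently on $f^0$, so it is locally nilpotent on $\mathcal F$. The set of
elements of $\tilde\fg$ that are locally nilpotent on $\mathcal F$ is therefore
stable under all $\exp(t\operatorname{ad}D)$, and so it spans $\tilde\fg$. It
remains to apply the Poincar\'e--Birkhoff--Witt theorem to a basis taken from
this set.

Consequently $\tilde\fg$ contains no multiplication by a non-zero linear form.
This has two implications. First, $\wt c_Y\ge\wt Y$. Second,
$\tilde\fg=\{Z-\tilde c_Z:Z\in\fg\}$ for a cocycle $\tilde c:\fg\to W^*$, and
$\tilde c_{Y^0}$ is the component of $c_Y$ of weight $\wt Y$.

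By Lie's theorem, the operators $Z-\tilde c_Z$ with $Z\in\fr+\CC X^0$ have a
common eigenvector in $\mathcal F$. Its Taylor term of lowest degree is an
eigenvector of the nilpotent operators $Z$ with the same eigenvalues, so these
are zero. Thus the eigenvector is a quasi-invariant, and by assumption
$\tilde c$ is a coboundary on $\fr$. After we subtract this coboundary,
$\tilde c$ becomes a cocycle of the semisimple algebra $\fg/\fr$ with values in
the $\fr$-invariant forms. By Whitehead's lemma, $\tilde c_Z=Z\ell$ on all of
$\fg$ for some $\ell\in W^*$. Since $\tilde c$ vanishes on $X^0$ and $X^-$, we
have $X^0\ell=H\ell=0$. The renormalization $e^{-\ell}f$ has the required
properties. \qed

\section{The Case of $m\le2$}\label{two}

Adding variables on which $\fu$ acts trivially, we reduce this case of Theorem
\ref{tame} to $m=2$. By Engel's theorem $\fu$ preserves a maximal flag of
isotropic subspaces. Hence there are coordinates $a_0,a_1,y,b_1,b_0$, with
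$y\in\CC^{n-4}$, in which the Hermitian form is
$2\Re(a_0\bar b_0+a_1\bar b_1)+|y|^2$ and every $Y\in\fu$ is given by
\begin{equation}\label{Y}
\begin{gathered}
Ya_0=0,\qquad Ya_1=\alpha a_0,\qquad Yy=\gamma a_0+\beta a_1,\\
Yb_1=sa_0+i\theta a_1-\beta^*y,\qquad
Yb_0=i\theta'a_0-\bar sa_1-\gamma^*y-\bar\alpha b_1.
\end{gathered}
\end{equation}
Here $\alpha,s\in\CC$, $\beta,\gamma\in\CC^{n-4}$ and $\theta,\theta'\in\RR$ are
real-linear functions of $Y$. Let $T_Y$ be the matrix with columns
$\gamma,\beta$. If $\alpha\equiv0$, any linear change of $(a_0,a_1)$, with the
dual change of $(b_0,b_1)$, preserves the shape of (\ref{Y}). If moreover the
$T_Y$ have a non-zero common kernel, we use such a change to arrange that
$\beta\equiv0$.

Two situations are immediate. If $\beta\equiv0$ and $\theta\equiv0$, Lemma
\ref{elem}(d) applies with $x=a_0$ and $b=b_0$. If $\alpha,\beta,\gamma\equiv0$,
the multipliers depend only on $a_0,a_1$ by Lemma \ref{elem}(b), and we apply
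Lemmas \ref{elem}(a) and \ref{corank} on the four-dimensional subspace
$\{y=0\}$.

The remaining situations are listed below. In each we give $a_0,a_1,y,b_1,b_0$
the weights $h_0,h_1,0,-h_1,-h_0$ and select an element $X\in\fu$.
\begin{center}
\begin{tabular}{clll}
& Conditions on $\fu$ & Choice of $X$ & $(h_0,h_1)$\\ \hline
1 & $\alpha\not\equiv0$, $\beta\not\equiv0$ & $\alpha,\beta\ne0$ & $(4,2)$\\
2 & $\alpha\not\equiv0$, $\beta\equiv0$, $\theta\not\equiv0$
  & $\alpha,\theta\ne0$ & $(3,1)$\\
3 & $\alpha\equiv0$, $\beta\equiv0$, $\gamma\not\equiv0$, $\theta\not\equiv0$
  & $\gamma,\theta\ne0$ & $(2,1)$\\
4 & $\alpha\equiv0$, some $T_Y$ has rank 2 & $T_X$ of rank 2 & $(2,2)$\\
5 & $\alpha\equiv0$, all $T_Y$ have rank $\le1$, no common kernel
  & $[Y_0,Y_1]$ & $(1,1)$
\end{tabular}
\end{center}
In case 5 we take $Y_0,Y_1$ for which $T_{Y_0},T_{Y_1}$ are non-zero and have
different kernels. Their sum has rank 1, so their images coincide, and we may
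assume that $Y_jy=ea_j$ for a unit vector $e$. Then $Xy=0$, $Xb_0=a_1$ and
$Xb_1=-a_0$.

In each case (\ref{Y}) shows that $X^0$ has weight 2 and that $(X^0)^k$ maps the
forms of weight $-k$ isomorphically onto those of weight $k$. Hence $X^0,H$
extend to an $\fsl_2$-triple. The element $X^-$ is unique, so it is
skew-Hermitian along with $X^0$ and $H$.

We claim that $\fr=0$ in Lemma \ref{key}. Let $I\subset W$ be an isotropic
$\fg$-invariant subspace. The form is definite in weight 0, so $I$ has no
component of weight 0 and contains no irreducible $\fsl_2$-module of odd
dimension. In cases 1 and 4 this gives $I=0$. In cases 2 and 3 the only
even-dimensional irreducible submodule is non-degenerate, so again $I=0$. In
case 5 the $(a_0,a_1)$-component of any vector in $I$ is annihilated by all
$T_Y$ and thus vanishes, and $\fsl_2$-invariance gives $I=0$. Since $\fg$ is
spanned by skew-Hermitian operators, every invariant subspace is now
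non-degenerate and has an invariant complement. Hence the unipotent ideal $\fr$
is zero.

We may therefore assume that (\ref{deeper}) holds. In cases 3, 4 and 5 every $Y$
has $\wt Y\ge h_0$, so all $c_Y$ vanish. In cases 1 and 2 we have
$\wt Y\ge2\ge h_1$, so $c_Y=\chi(Y)a_0$, and a further argument is needed.

Pass to the complex span of $\fu$ and scale $X$ so that $Xa_1=a_0$.
Renormalizing by a multiple of $a_1$, we get $\chi(X)=0$. We have
$\fu=\CC X\oplus\fu'$, where $\fu'=\{Y:Ya_1=0\}$. By (\ref{Y}), the operator $X$
has exactly one non-trivial Jordan block, of size $k=5$ in case 1 and $k=4$ in
case 2, and $X^{k-1}b_0$ is a non-zero multiple of $a_0$. Its kernel in $W^*$ is
$\CC a_0\oplus\mathcal L$, where $\mathcal L$ is the $(n-k)$-dimensional space of
forms in $y,a_1$ annihilated by $X$. For $Y\in\fu'$ and $\ell\in\mathcal L$
write
$$
Y\ell=A(Y,\ell)\,a_0+B(Y,\ell)\,a_1.
$$
Then $[X,Y]\in\fu'$, $A([X,Y],\ell)=B(Y,\ell)$ and $\chi([X,Y])=0$. If
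$\chi=A(\,\cdot\,,\ell)$ on $\fu'$ for some $\ell$, it follows that
$B(\,\cdot\,,\ell)=0$. In that case $c_Y=Y\ell$ on $\fu$, and $f$ is trivial.

Otherwise there is $Y\in\fu'$ with $\chi(Y)=1$ and $A(Y,\,\cdot\,)=0$. Let $W'$
be the common zero set of those $\ell\in\mathcal L$ for which $B(Y,\ell)=0$. It
is invariant under $X$ and $Y$, and $\dim W'\le k+1\le6$. By Lemma
\ref{elem}(a), the algebra generated by $X,Y$ has a quasi-invariant $f'$ on $W'$
with $c_X=0$ and $c_Y=a_0$. The forms $a_0,a_1$ remain independent on $W'$, so
$X$ retains its block of size $k$, and the forms on $W'$ annihilated by $X$ come
from $\CC a_0\oplus\mathcal L$. Since $Y$ maps these into $\CC a_1$, the
quasi-invariant $f'$ is non-trivial.

By Lemma \ref{corank}, $\dim W'=6$ and the rank on $W'$ is 2. In particular
$B(Y,\ell)\ne0$ for some $\ell$. Applying $X$ and $[X,Y]$ to $a_1$ and $\ell$,
we see that these two fields are generically independent on $W'$. Both
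annihilate $f'$, while $Y$ does not, so the rank is at least 3. This
contradiction proves Theorem \ref{tame} for $m\le2$. \qed

\section{The Case of Signature $(3,3)$}\label{three}

The only signature with $n\le6$ and $m\ge3$ is $(3,3)$. We begin with notation
that will also be used in Section \ref{ex}. Identify $\CC^k$ with the space of
polynomials $a(t)=a_0+a_1t+\dots+a_{k-1}t^{k-1}$ modulo $t^k$, and let
$$
T_j=\sum_{i\ge j}a_{i-j}\frac{\partial}{\partial a_i},\qquad
\log\frac{a(t)}{a_0}=-\sum_{j\ge1}p_j\frac{t^j}{j}.
$$
The functions $p_1,\dots,p_{k-1}$ are polynomial coordinates on $\{a_0=1\}$,
with $\deg p_j=j$. In the coordinates $a_0,p_1,\dots,p_{k-1}$ we have
$T_j=-j\,\partial/\partial p_j$. Furthermore,
\begin{equation}\label{root}
p_j(a)=r^j+p_j(b)\qquad\hbox{if }a(t)=(1-rt)\,b(t).
\end{equation}
We will also need the polynomial
$$
\Theta(P_3,P_4,P_5)=P_3^5+P_3P_4^3+P_5^3-3P_3^2P_4P_5 .
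$$

\begin{lemma}\label{six}\sl Let $k=6$, and give $P_j$ the weight $j$. There is
$\tau<2$ such that every weighted homogeneous polynomial $G(P_3,P_4,P_5)\ne0$ of
weight $d$ satisfies $d\le\tau\deg G(p_3,p_4,p_5)$ on $\{a_0=1\}$.
\end{lemma}

\pf Let $\mu=\mu(G)$ be the least value of $3i+4j$ over the monomials
$\xi^i\eta^j$ of $G(1+\xi,1+\eta,1)$. Apply (\ref{root}) with $p_5(b)=0$ and
with $p_3(b),p_4(b)$ generic. Then $a$ is affine in $r$, and $G(p_3,p_4,p_5)$
has degree $d-\mu$ in $r$. So it suffices to prove that $\sup\mu/d<1/2$.
(Conjecture 1.5 of \cite{T}, stated for the corresponding weighted blow-up of
$\mathbb P(3,4,5)$, predicts that $\mu/d\le1/\sqrt5$.) As $\mu$ and $d$ are
additive, we may assume that $G$ is irreducible.

Let $G_1,G_2$ be irreducible and not proportional. The curves
$G_i(P_3,P_4,1)=0$ have at most $d_1d_2/12$ common points, counted with
multiplicity, and their intersection number at each of the five points
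$(\zeta^3,\zeta^4)$, $\zeta^5=1$, is at least $\mu_1\mu_2/12$. Both estimates
follow from the usual ones on substituting a cube and a fourth power for the two
coordinates. Thus $5\mu_1\mu_2\le d_1d_2$, and at most one irreducible $G$, up
to a constant factor, has $\mu/d>1/\sqrt5$. It remains to show that $\mu<d/2$
for each irreducible $G$.

Suppose that $\mu\ge d/2$. Let $g(s)=G(1,s,-1-s)$ and $\omega=e^{2\pi i/3}$. If
$g\equiv0$, then by homogeneity $G(1,P_4,P_5)$ is divisible by
$\prod_j(1+\omega^jP_4+\omega^{2j}P_5)=\Theta(1,P_4,P_5)$, so $G$ is
proportional to $\Theta$. But $\Theta(1+\xi,1,1)=7\xi^2+\dots$, so
$\mu(\Theta)\le6<15/2$. Hence $g\not\equiv0$, and $\deg g\le d/4$. By
homogeneity,
$$
g(\omega+s)=\omega^d(1+O(s))\,
G\bigl(1+O(s),\ 1+(\omega^2+\tfrac45\omega)s+O(s^2),\ 1\bigr),
$$
and the same holds with $\omega$ replaced by $\omega^2$. So $g$ vanishes to
order at least $\mu/4\ge d/8$ at both $\omega$ and $\omega^2$. This forces
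$\mu=d/2=4j$ and $g=\hbox{const}\cdot(s^2+s+1)^j$ for an integer $j>0$. At both
points the leading term of $g$ comes from the single monomial $\eta^j$.
Comparing the two leading terms, we find that
$$
\frac{5\omega^2+4\omega}{5\omega+4\omega^2}=\frac{8+3\omega}{7}
$$
is a root of unity. This is false, as it is not an algebraic integer. \qed

We can now complete the proof of Theorem \ref{tame}. By Lemmas \ref{elem}(c) and
\ref{corank} we may assume that $\fu\subset\fu(3,3)$ has rank 2 and is spanned
by commuting elements $X,Y$. Choose $X$ of the Jordan type that is generic in
the complex span of $\fu$, and include it in an $\fsl_2$-triple in $\fu(3,3)$.
Since $X+sY$ is conjugate to $X$ for small $s$, the element $Y$ lies in both the
image and the kernel of $\operatorname{ad}X$. Hence $\wt Y\ge1$. Subtracting a
real multiple of $X$, we arrange that $Y^0\notin\CC X$.

By Lemma \ref{corank}, the hypothesis of Lemma \ref{key} holds unless $\fr$ and
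$\fr+\CC X$ both have rank 2. In that event $X$ annihilates the algebra of
polynomial invariants of $\fr$, which has transcendence degree 4. The
annihilator of this algebra in $\fg$ is an ideal, so it contains the whole
triple, and the $SL_2$-orbits in $W$ have dimension at most 2. This happens only
if $X$ has Jordan type $(2,1,1,1,1)$ or $(3,1,1,1)$. Since $\wt Y\ge1$, Lemma
\ref{elem}(d) then shows that $\fu$ is tame.

Suppose therefore that $f$ is a non-trivial quasi-invariant with $c_X=0$ and
$\wt c_Y>\wt Y$. Then $X$ has a Jordan block of size at least $\wt Y+2\ge3$. The
component of $Y$ between blocks of sizes $i$ and $j$ has weights in the sequence
$|i-j|,|i-j|+2,\dots,i+j-2$. For the types $(3,1,1,1)$, $(3,3)$, $(4,1,1)$,
$(5,1)$ this gives $\wt Y\ge2,2,3,4$ respectively, which excludes them. We are
left with the types $(3,2,1)$, $(4,2)$, $(6)$, with $\wt Y=1,2,4$ respectively.
Let $a_0,a_1,\dots$ be a weight basis of the longest block in $W^*$, with
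$Xa_j=a_{j-1}$. In all three cases $c_Y$ is a non-zero multiple of $a_0$.

For the first two types let $v_0=Xv_1$, $v_1$ be a weight basis of the block of
size 2. We have $Yv_0\in\CC a_0$, and the non-triviality of $f$ forces $Yv_0=0$.
The blocks are mutually orthogonal and $Y^0$ is skew-Hermitian, so both
components of $Y^0$ between this block and the longest one vanish. For type
$(3,2,1)$ it follows that $Y^0$ consists of two non-zero components between the
blocks of sizes 2 and 1, and we put $e=2$. For type $(4,2)$ we subtract a
multiple of $X$ so that $Y^0$ acts only on the short block, and we put $e=1$. In
both cases
$$
Y^ea_1=0,\qquad Y^ev_1=\kappa(v_0+\kappa'a_0),\qquad\kappa\ne0.
$$
The form $\ell=v_1+\kappa'a_1$ satisfies $Y^e\ell=\kappa X\ell$ and
$YX\ell=X^2\ell=0$. Hence $\ell,\dots,Y^e\ell$ span a $\fu$-invariant complement
to the longest block. Their common zero set has dimension at most 4, and on it
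the only forms annihilated by $X$ are the multiples of $a_0\ne0$. The
quasi-invariant given there by Lemma \ref{elem}(a) is thus non-trivial, contrary
to Lemma \ref{corank}.

For type $(6)$, the complex span of $\fu$ has a basis $T_1$,
$T_2+\sum_{j=3}^5\lambda_jT_j$. The invariants on $\{a_0=1\}$ are freely
generated by $\pi_j=p_j-\frac12j\lambda_jp_2$, $j=3,4,5$, and $\deg\pi_j=j$. Let
$G$ have top weighted part $G_d$. If $a_j$ is given the weight $j$, the part of
$G\circ\pi$ of weight $d$ is $G_d(p_3,p_4,p_5)$. Hence
$\deg(G\circ\pi)\ge\deg G_d(p_3,p_4,p_5)$, and Lemmas \ref{six} and \ref{div}
show that $\fu$ is tame.

This establishes Theorem \ref{tame} and, by Proposition \ref{reduction}, part
(i) of Theorem \ref{main}. \qed

\section{The Case of $m\ge3$, $n\ge7$}\label{ex}

We use the notation of Section \ref{three} with $k=7$ and one more variable $w$,
and we put $D=T_2+iw\,\partial/\partial a_6$. The letters $C,K$ denote positive
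constants that may change from line to line.

\begin{lemma}\label{exist}\sl There is an entire function $f(a,w)\not\equiv0$ on
$\CC^8$, divisible by $a_0^2$, such that
$$
T_1f=0,\qquad Df=2a_0f,\qquad |f|\le Ce^{C|(a,w)|}.
$$
\end{lemma}

\pf For $a_0\ne0$ the function $e^{-a_0p_2}$ satisfies both equations, and the
functions
\begin{equation}\label{inv}
a_0,\quad p_3,\quad p_4,\quad p_5,\quad y=-3iw/a_0,\quad x=p_3^2-p_6-yp_2
\end{equation}
are annihilated by $T_1$ and $D$, because $Dp_2=-2$ and $Dp_6=2y$. We will
cancel the singularity of $e^{-a_0p_2}$ by a function of these invariants.

Consider $\CC^5$ with coordinates $q=(q_3,q_4,q_5,x,y)$ of weights $3,4,5,6,4$.
Write $r\cdot q$ for the corresponding action of $r\in\CC^*$, and let
$$
\|q\|=\max\bigl(|q_3|^{1/3},|q_4|^{1/4},|q_5|^{1/5},|x|^{1/6},|y|^{1/4}\bigr).
$$
Let $\Gamma$ be the closure of the orbit of $(1,1,1,0,0)$. For small
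$\varepsilon>0$ the formula
\begin{equation}\label{chart}
q=\rho\cdot\bigl(\sqrt{1+\xi_1+\xi_2},\ 1+\xi_4,\ 1+\xi_5,\ \xi_1,\ \xi_2\bigr),
\qquad\rho\in\CC^*,\quad|\xi|<3\varepsilon,
\end{equation}
defines coordinates near $\Gamma\setminus\{0\}$, where
$|\xi|=\max(|\xi_1|^{1/3},|\xi_2|^{1/3},|\xi_4|^{1/4},|\xi_5|^{1/5})$. Take a
smooth function $0\le\chi(\xi)\le1$, equal to 1 for $|\xi|\le\varepsilon$ and to
0 for $|\xi|\ge2\varepsilon$, and define on $\CC^5$
$$
\eta=\chi\rho^2,\qquad\psi=\chi|\rho|^2|\xi|+(1-\chi)\|q\|^2 .
$$
Our first aim is an entire function $g\not\equiv0$ on $\CC^5$ with
\begin{equation}\label{g}
|g|\le C(1+\|q\|)^K\exp(\Re\eta+C\psi).
\end{equation}

{\it Step 1: auxiliary polynomials.} A {\it form} will mean a weighted
homogeneous polynomial in $q$. Setting $\rho=1$ in (\ref{chart}), we regard it
as a series in $\xi$, and we measure its {\it order} with the weights $3,3,4,5$
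for $\xi_1,\xi_2,\xi_4,\xi_5$. Call a pair $(d,\mu)$ {\it full} if every series
agrees with a form of weight $d$ modulo terms of order $\ge\mu$. All pairs with
$d\ge3$, $\mu\le3$ are full. If $(d-6,\mu-3)$ and $(d-4,\mu-3)$ are full, every
series in the ideal $(\xi_1,\xi_2)$ agrees modulo order $\mu$ with a form
$xA+yB$ of weight $d$. The fullness of $(d,\mu)$ then has to be checked only for
$\xi_1=\xi_2=0$. In this way the following monomials show, in turn, that the
following pairs are full:
$$
\begin{array}{llll}
(9,5): & q_3^3,\ q_4q_5; & (12,6): & q_3^4,\ q_4^3,\ q_3q_4q_5;\\
(10,5): & q_3^2q_4,\ q_5^2; & (14,6): & q_3^2q_4^2,\ q_3^3q_5,\ q_4q_5^2;\\
(11,5): & q_3^2q_5,\ q_3q_4^2;\quad & (18,9): &
q_3^6,\ q_3q_5^3,\ q_3^3q_4q_5,\ q_4^2q_5^2 .
\end{array}
$$

The forms $\Theta(q_3,q_4,q_5)$ and $(q_4^2-q_3q_5)^2$, of weights 15 and 16,
have order 8 for $\xi_1=\xi_2=0$. Since $(d,5)$ is full for $9\le d\le12$, we
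can add forms $xA+yB$ to them and obtain forms $F_2$ and $F_4$ respectively,
both of order 8. Put $F_1=y$ and $F_3=x$. Thus $F_1,\dots,F_4$ have weights
$d_i=4,15,6,16$ and orders $3,8,3,8$. The order exceeds $d_i/2$ for $i=1,2$, and
we put $G_1=G_2=0$. It equals $d_i/2$ for $i=3,4$, and in these cases there is a
form $G_i$ of weight $d_i+2$ that agrees with $F_i$ modulo order $d_i/2+1$.
Namely, $G_3=2(q_3q_5-q_4^2)-yq_4$, and $G_4$ exists because $(18,9)$ is full.

The $F_i$ have no common zeros outside $\Gamma$. Indeed, at a common zero
$x=y=\Theta=0$ and $q_4^2=q_3q_5$. If $q_3=0$, then $q=0$. If $q_3=1$, then
$\Theta=(1-q_4^3)^2$, so $q=q_4\cdot(1,1,1,0,0)$.

{\it Step 2: a plurisubharmonic weight.} We work on $\CC^5\setminus\Gamma$. For
$1\le i\le4$ put $\theta_i=|F_i|^{2/d_i}$ and $\eta_i=G_i/F_i$. Put also
$\theta_0=\delta\psi$ and $\eta_0=\eta$, where $\delta>0$. Let
$\theta=\max_i\theta_i$ and $\Omega_i=\{\theta_i>\theta/2\}$. Since $F_i$ has
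order at least $d_i/2$, we have $\delta\psi\le\theta\le C\psi$. Fix $\delta$ so
small that $\Omega_0\subset\{|\xi|<\varepsilon\}$. Then $\eta_i$ is holomorphic
and $\theta_i$ is plurisubharmonic on $\Omega_i$ for every $i$. We claim that,
for some $C_0$,
\begin{equation}\label{close}
|\eta_i-\eta|\le C_0\theta\qquad\hbox{on }\Omega_i .
\end{equation}
Outside $\{|\xi|<\varepsilon\}$ this follows from homogeneity, because there
$\|q\|^2\le C\theta_i$ on $\Omega_i$. Now let $|\xi|<\varepsilon$. For $i=1,2$
we have $\theta_i\le C|\rho|^2|\xi|^{16/15}$, so $|\xi|$ is bounded below on
$\Omega_i$, and $|\eta|\le C\psi$ there. For $i=3,4$ we have
$|G_i-\rho^2F_i|\le C\psi^{d_i/2+1}$, while $|F_i|\ge(\theta/2)^{d_i/2}$ on
$\Omega_i$. This proves (\ref{close}).

Now define
$$
\phi(q)=\max\{\Re\eta_i(q)+7C_0\theta_i(q):\ q\in\Omega_i\}.
$$
By (\ref{close}), the maximum is never attained at an index with
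$\theta_i\le2\theta/3$. Near any point, $\phi$ is therefore the maximum of a
fixed collection of plurisubharmonic functions. Moreover
$\phi\le\Re\eta+C\psi$, so $\phi$ extends across $\Gamma$ to a plurisubharmonic
function on $\CC^5$. By Theorem 4.4.4 of \cite{H}, if $\phi$ is
plurisubharmonic on $\CC^5$ and $e^{-2\phi}$ is integrable near some point,
there is an entire function $g\not\equiv0$ with
$$
\int|g|^2e^{-2\phi}(1+|q|^2)^{-15}<\infty .
$$
The functions $\eta$ and $\psi$ are homogeneous and locally H\"older continuous
off the origin. Their oscillation on the Euclidean ball with center $q$ and
radius $(1+\|q\|)^{-K}$ is thus bounded if $K$ is large. The mean value
inequality on this ball gives (\ref{g}). Replacing $g$ by a non-zero function
among $g(q)\pm g((-1)\cdot q)$, we may assume that $g((-1)\cdot q)=\pm g(q)$.

{\it Step 3: the function $f$.} For $a_0=s^2\ne0$, and with $x,y$ as in
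(\ref{inv}), set
$$
q(a,w)=s\cdot(p_3,p_4,p_5,x,y),\qquad f=s^J\,g(q(a,w))\,e^{-a_0p_2}.
$$
Here $J$ is an integer, not less than the exponent $K$ in (\ref{g}), whose
parity is chosen so that $f$ does not depend on the sign of $s$. For $a_0\ne0$
the function $f$ is holomorphic, not identically zero, and satisfies both
differential equations.

Near a point with $a_0=0$, $a_1\ne0$, the polynomial $a(t)$ has one small root
$1/r$, with $|r|$ comparable to $1/|a_0|$, and its other roots stay away from 0.
By (\ref{root}), $p_j=r^j+O(1)$. Also $y=O(r)$, and so
$$
r^{-1}\cdot(p_3,p_4,p_5,x,y)=
\bigl(1+O(r^{-3}),\ 1+O(r^{-4}),\ 1+O(r^{-5}),\ O(r^{-3}),\ O(r^{-3})\bigr).
$$
The coordinate $\rho'$ of this point in (\ref{chart}) is close to 1. With
$y'=y/r^4$ it satisfies
$$
\rho'^6+y'\rho'^2=r^{-6}(p_6+yp_2)=1+y'+O(r^{-5}).
$$
Hence $\rho'=1+O(r^{-5})$ and $|\xi|=O(1/r)$. At the point $q(a,w)$ we have
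$\rho=sr\rho'$, so the quantities $\psi$, $\eta-a_0p_2$ and $|s|\,\|q\|$ are
bounded. They are clearly bounded near points with $a_0\ne0$ as well, and they
are positively homogeneous of degree 1 in $(a,w)$. By (\ref{g}), on each cone
$|a_1|\ge c\,|(a,w)|$, $c>0$, we obtain $|f|\le Ce^{C|(a,w)|}$.

The extension theorems of Riemann and Hartogs now show that $f$ is entire. The
maximum principle in the variable $a_1$ extends the estimate from the cone with
$c=1/2$ to all of $\CC^8$. Finally, we multiply $f$ by $a_0^2$. \qed

We turn to part (ii) of Theorem \ref{main}. Let $z=(a_0,\dots,a_6,z')$, where
$z'\in\CC^{n-7}$, and let
$$
\langle z,z\rangle=\sum_{j=0}^6a_j\bar a_{6-j}+\sum_j\pm|z'_j|^2 .
$$
The first sum has signature $(4,3)$, so the signs can be chosen to give the
signature $(n-m,m)$. Let $f=\sum_{k\ge2}f_k$ be the expansion into homogeneous
polynomials of the function from Lemma \ref{exist}. Since $f$ has exponential
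type, the series $\Psi=\sum(k-2)!\,f_k$ converges near the origin. We define $M$
by the equation
\begin{equation}\label{example}
\Im w=\langle z,z\rangle+|\Psi(z,w)|^2 .
\end{equation}
Let $\mathcal E$ be the Euler vector field in all the variables $(z,w)$, and
consider the commuting holomorphic vector fields
$$
X=iT_1,\qquad Y=iD-2ia_0\mathcal E
=iT_2-w\frac{\partial}{\partial a_6}-2ia_0\mathcal E .
$$
From $T_1f_k=0$ and $Df_k=2a_0f_{k-1}$ we get $X\Psi=0$ and $Y\Psi=-2ia_0\Psi$.
The operators $T_j$ are self-adjoint, so $Q=\Im w-\langle z,z\rangle$ satisfies
$(X+\bar X)Q=0$ and
$$
(Y+\bar Y)Q=-2\Re(a_0w)+2\Re(\bar a_0w)-4(\Im a_0)\langle z,z\rangle
=4(\Im a_0)\,Q.
$$
The function $|\Psi|^2$ satisfies the same two equations. Hence $X$ and $Y$
generate one-parameter subgroups of $\Aut_0(M)$.

Suppose that both subgroups are linear in some coordinates. The linear parts of
$X$ and $Y$ are nilpotent, so the subgroups preserve the holomorphic volume form
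of these coordinates. Write it as $e^h\,dz_1\wedge\dots\wedge dz_n\wedge dw$.
Then $Xh=0$ and $Yh=-\operatorname{div}Y=2i(n+2)a_0$. By the first equation, the
linear part of $h$ does not involve $a_1,\dots,a_6$. It follows that $Yh$ has no
linear part, contradicting the second equation.

It remains to show that $M$ is non-spherical. Give $z$ the weight 1 and $w$ the
weight 2, and let $P$ be the lowest weight part of $\Psi$. It is divisible by
$a_0^2$ and so is not affine. If $M$ were spherical, its normal form would be
that of the hyperquadric. By \cite{CM}, the leading term $|P|^2$ of the
perturbation in (\ref{example}) would then coincide on the hyperquadric with
$\Re(iA+2\langle B,z\rangle)$ for some holomorphic polynomial maps $A,B$. We
complexify this identity, writing $\zeta,\omega$ for $\bar z,\bar w$ and
$z\cdot\zeta$ for $\langle z,z\rangle$. On the variety
$w-\omega=2i\,z\cdot\zeta$, the product $P(z,w)\bar P(\zeta,\omega)$ is then a
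sum of terms each of which is affine in $(z,w)$ or affine in $(\zeta,\omega)$.
If $e\cdot e'=0$, this variety contains, together with $(z,w,\zeta,\omega)$, all
the points
$$
(z+se,\ w+2is\,e\cdot\zeta,\ \zeta+s'e',\ \omega-2is'z\cdot e').
$$
Differentiating twice in $s$ and twice in $s'$, we obtain
$\partial_s^2P\cdot\partial_{s'}^2\bar P=0$. The parameters
$(z,w,\zeta,\omega,e,e')$ range over an irreducible variety, so one of the two
factors vanishes identically. As the vectors $(e,2i\,e\cdot\zeta)$ and
$(e',-2i\,z\cdot e')$ fill open sets, the Hessian of $P$ is zero. Thus $P$ is
affine, which is a contradiction.

This proves part (ii) and completes the proof of Theorem \ref{main}. \qed

\end{document}
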